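# A short proof of the repetition of syzygies over reductions of classical orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal O$ be a classical order over a discrete valuation ring with uniformizing parameter $\pi$, and let $\Lambda=\mathcal O/\pi\mathcal O$. Goodearl and Huisgen-Zimmermann showed that a nonzero $\Lambda$-module $M$ of finite projective dimension $m$ over $\mathcal O$ satisfies $\Omega^{m-1}(M)\cong\Omega^{m+1}(M)\oplus Q$ with $Q$ projective. This theorem is derived here from one application of the Horseshoe Lemma, in the same way for all $m$. The global repetition index of $\Lambda$ is then computed directly in case $\mathcal O$ has finite global dimension, and an example is worked out.

## 1. Introduction

Factoring a central non-zero-divisor out of a ring tends to turn finite projective resolutions into infinite ones that repeat. Over $K[[x,y]]/(xy)$, for instance, the ideals $(x)$ and $(y)$ are syzygies of each other. For commutative local rings, this behavior was explained by Shamash [10] and Eisenbud [5]. Noncommutative versions are due to Cassidy-Conner-Kirkman-Moore [4] and Carroll [3], among others. In the representation theory of algebras, the use of recurring syzygies goes back to Jans [8].

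Our subject is the main result of Goodearl and Huisgen-Zimmermann [7, Theorem 4.3], restated below as Theorem 2.2. Their proof, the simplest known to us, has two parts. The first treats modules of projective dimension one over the order $\mathcal O$, by means of two exact sequences and two appeals to Schanuel's Lemma. The second is an induction, which follows the $\mathcal O$-projective dimensions of the $\Lambda$-syzygies through the long exact sequence for $\operatorname{Ext}_{\mathcal O}$. Eisenbud's argument for hypersurfaces is divided in the same way. The other established route, taken in [10] and [3], builds a periodic resolution from systems of homotopies.

We replace both parts by a single observation:

> *$M$ is the quotient of a second syzygy of $M$ by a submodule having a projective resolution of length at most $m-2$.*

(For $m=1$, the submodule is zero.) Such a submodule has no effect on a resolution from degree $m-1$ on, and the theorem follows. The proof in [7] is already short, so the saving lies mainly in the number of ideas required. We need no reduction to a special case, no induction on $m$, no Ext groups, and no homotopies.

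### Terminology

Throughout, $D$ is a discrete valuation ring with uniformizing parameter $\pi$. By a *classical order* $\mathcal O$ we mean a module-finite $D$-subalgebra of a full matrix ring over the quotient field of $D$ which spans that matrix ring. The ring $\Lambda=\mathcal O/\pi\mathcal O$ is a finite dimensional algebra over $D/\pi D$. Modules are left modules and need not be finitely generated. For an $\mathcal O$-module or complex $X$, we write $\overline X=X/\pi X$. This operation takes projective $\mathcal O$-modules to projective $\Lambda$-modules.

The *$n$-th syzygy* of a projective resolution $G$ is $\operatorname{Coker}(G_{n+1}\to G_n)$. We reserve $\Omega^n(X)$ for the $n$-th syzygy of the minimal projective resolution of a $\Lambda$-module $X$. In particular, $\Omega^0(X)=X$.

Besides the homology sequence of a short exact sequence of complexes, the proof of the theorem uses two textbook facts.

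**Proposition 1.1 (Horseshoe Lemma).** *Let $0\to X'\to X\to X''\to0$ be exact, and let $E$ and $F$ be projective resolutions of $X'$ and $X''$. Then $X$ has a projective resolution $G$ which fits into an exact sequence of complexes $0\to E\to G\to F\to0$.*

*Proof.* [11], Lemma 2.2.8. $\square$

**Proposition 1.2.** *The $n$-th syzygy of any projective resolution of a $\Lambda$-module $X$ is isomorphic to $\Omega^n(X)\oplus Q$ for some projective module $Q$.*

*Proof.* For $n=1$, see [1], Lemma 17.17. The statement iterates because $\Omega^1(Y\oplus Q)\cong\Omega^1(Y)$ whenever $Q$ is projective. $\square$

## 2. Repetition of syzygies over $\mathcal O/\pi\mathcal O$

We first recall the invariants of [7].

**Definitions 2.1.** Let $M$ be a $\Lambda$-module.

(1) Call a module *recurrent* for $M$ if it is isomorphic to a direct summand of $\Omega^j(M)$ for infinitely many $j$. The *repetition index* $\operatorname{rep}(M)$ is the infimum of those $k\ge0$ for which $\Omega^k(M)$ is a direct sum of a projective module and recurrent modules. Its supremum over all left, respectively right, $\Lambda$-modules is denoted $\operatorname{l\,gl\,rep}\Lambda$, respectively $\operatorname{r\,gl\,rep}\Lambda$.

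(2) The module $M$ has *finite syzygy type* if $\operatorname{add}\{\Omega^j(M)\mid j\ge0\}$ is a Krull-Schmidt category with only finitely many indecomposable objects up to isomorphism.

**Theorem 2.2** (Goodearl and Huisgen-Zimmermann). *Let $M\ne0$ be a $\Lambda$-module whose projective dimension $m$ over $\mathcal O$ is finite. Then $m>0$, and*
$$\Omega^{m-1}(M)\cong\Omega^{m+1}(M)\oplus Q$$
*for some projective $\Lambda$-module $Q$. Consequently, $\operatorname{rep}(M)\le m-1$, and $M$ has finite syzygy type provided it is finitely generated.*

*Proof.* Let $P$ be an $\mathcal O$-projective resolution of $M$ of length $m$. Since $\pi$ is injective on $P$ and zero on $M$, the homology sequence of $0\to P\xrightarrow{\pi}P\to\overline P\to0$ gives
$$H_0(\overline P)\cong H_1(\overline P)\cong M\qquad\text{and}\qquad H_i(\overline P)=0\quad(i\ge2).$$
In particular, $m>0$. If $B\subseteq Z$ denote the boundaries and cycles in $\overline P_1$, then $Z/B\cong M$, and we have exact sequences
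$$0\to Z\to\overline P_1\to\overline P_0\to M\to0,\tag{1}$$
$$0\to\overline P_m\to\cdots\to\overline P_2\to B\to0.\tag{2}$$

Apply the Horseshoe Lemma to $0\to B\to Z\to M\to0$, using the resolution (2) of $B$ and the minimal resolution $F$ of $M$. The former vanishes in degrees $\ge m-1$, so the resulting resolution of $Z$ agrees with $F$ in those degrees, differentials included. Thus $\Omega^{m-1}(M)$ is an $(m-1)$-st syzygy of $Z$. By (1), it is an $(m+1)$-st syzygy of $M$, and Proposition 1.2 yields the isomorphism.

For the consequences, apply $\Omega^1$ repeatedly to obtain $\Omega^j(M)\cong\Omega^{j+2}(M)$ for all $j\ge m$. Then $\Omega^{m+1}(M)$ is recurrent, whence $\operatorname{rep}(M)\le m-1$. Moreover, every $\Omega^j(M)$ is isomorphic to one of $\Omega^0(M),\dots,\Omega^{m+1}(M)$. If $M$ is finitely generated, these modules have finite length, and the Krull-Schmidt Theorem shows that $M$ has finite syzygy type. $\square$

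**Comments 2.3.** (a) The ingredients are classical, and we claim only their arrangement. The homology of $\overline P$ is a standard computation. It is the starting point of [3], and it makes $\overline P$ a quasi-projective resolution in the sense of Gheibi-Jorgensen-Takahashi [6, §3]. The surjection $Z\to M$ is a module-level form of Eisenbud's operator of degree two [5].

(b) The resolution of $M$ produced by the proof has terms $\overline P_i\oplus F_{i-2}$. This is the recursive shape of Shamash's resolution [10]. Shamash's construction, like the iterated mapping cones of [3], builds the whole resolution out of $P$. To compare syzygies, it is enough to insert the resolution $F$, which is already available, and to do so once. This is why no homotopies are needed.

**Remark 2.4.** The induction in [7] depends on the fact that $\Lambda$ has projective dimension one as a left $\mathcal O$-module. The proof above also works where the analogous fact is unavailable. Let $R$ be any ring, and let $I$ be an ideal which is flat as a *right* $R$-module, with $R/I$ artinian. Suppose that a left $R/I$-module $M$ has an $R$-projective resolution $P$ of length at most $m$, where $m\ge1$. The exact sequence
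$$0\to I\otimes_RP\to P\to P/IP\to0$$
shows that $P/IP$ has homology $M$ in degree $0$, homology $I\otimes_RM$ in degree $1$, and none elsewhere. Taking for $F$ the minimal resolution of $I\otimes_RM$ over $R/I$, we obtain as before
$$\Omega_{R/I}^{m-1}(I\otimes_RM)\cong\Omega_{R/I}^{m+1}(M)\oplus Q$$
with $Q$ projective. Nothing is assumed here about $I$ as a left module.

## 3. The global repetition index of $\mathcal O/\pi\mathcal O$

We now recover [7, Corollary 4.4]. In [7], the lower bound passes through the finitistic dimensions of $\mathcal O$ and $\Lambda$. It suffices to exhibit one module, and we do so by the Nakayama argument familiar from Kaplansky's change-of-rings theorems [9, Part III]. We use two results of Auslander [2]: the left global dimension of a ring is the supremum of the projective dimensions of its cyclic left modules, and the left and right global dimensions of a noetherian ring coincide.

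**Corollary 3.1.** *Suppose that $\mathcal O$ has finite global dimension $d$. Then every finitely generated $\Lambda$-module has finite syzygy type, and*
$$\operatorname{l\,gl\,rep}\Lambda=\operatorname{r\,gl\,rep}\Lambda=d-1.$$

*Proof.* Since $\mathcal O^{\mathrm{op}}$ is a classical order of the same global dimension, we need only consider left modules. Theorem 2.2 gives $d\ge1$, the assertion on syzygy type, and $\operatorname{l\,gl\,rep}\Lambda\le d-1$. For the reverse inequality we may assume $d\ge2$.

Choose a cyclic $\mathcal O$-module of projective dimension $d$, and a resolution
$$0\to P_d\xrightarrow{\partial}P_{d-1}\to\cdots\to P_0$$
of it by finitely generated projective modules. Note that $\partial$ does not split. Let $L$ be the image of $P_1$ in $P_0$. As $\pi$ is injective on $L$, the homology sequence shows that $0\to\overline P_d\to\cdots\to\overline P_1$ is a projective resolution of $\overline L$.

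Suppose that $\overline\partial$ had a left inverse. We could lift it to a map $r\colon P_{d-1}\to P_d$, and $r\partial$ would be the identity modulo $\pi$. By Nakayama's Lemma, $r\partial$ would be a surjective endomorphism of the noetherian module $P_d$, hence an automorphism. Then $\partial$ would split, a contradiction.

Therefore $\overline L$ has projective dimension exactly $d-1$ over $\Lambda$. Since only the zero module is recurrent for $\overline L$, its repetition index is the least $k$ for which $\Omega^k(\overline L)$ is projective. Thus $\operatorname{rep}(\overline L)=d-1$. $\square$

We close with an example in which the modules $B$ and $Z$ of the proof of Theorem 2.2 can be seen explicitly.

**Example 3.2.** Let
$$\mathcal O=\begin{pmatrix}D&D&D\\ \pi D&D&D\\ \pi^2D&\pi D&D\end{pmatrix},$$
with columns $C_1,C_2,C_3$ and corresponding simple modules $S_1,S_2,S_3$. We have $\operatorname{rad}C_2=C_1+\pi C_3$ and $C_1\cap\pi C_3=\pi C_2$. Hence $M=S_2$ has the minimal $\mathcal O$-projective resolution
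$$0\to C_2\to C_1\oplus C_3\to C_2\to M\to0,$$
and $m=2$. The modules $\overline C_1$ and $\overline C_3$ are uniserial, with composition factors $S_1,S_2,S_3$ and $S_3,S_2,S_1$ from the top, while $\operatorname{rad}\overline C_2\cong S_1\oplus S_3$. Thus
$$Z=\operatorname{rad}\overline C_1\oplus\operatorname{rad}\overline C_3\cong\Omega^2(M)$$
has length $4$. It contains the projective module $B\cong\overline C_2$ of length $3$, with quotient $M$. So $Z$ and $M$ are not isomorphic, but their first syzygies are:
$$\Omega^3(M)\cong S_1\oplus S_3\cong\Omega^1(M).$$
Since $M$ is neither projective nor a direct summand of a later syzygy, $\operatorname{rep}(M)=1=m-1$. $\square$
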